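\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\KA}{K_{\mathrm{Airy}}}
\newcommand{\xin}{\xi^{(N)}}
\newcommand{\etan}{\eta^{(N)}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[A short proof of edge universality]
{A short proof of edge universality for unitary, orthogonal and
symplectic ensembles with polynomial potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deift and Gioev that the
correlation kernels of the unitary ($\beta=2$), orthogonal ($\beta=1$)
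and symplectic ($\beta=4$) ensembles with a polynomial potential
converge to their Airy limits at the edge of the spectrum. The potential
need not be even. All the weighted error estimates of the theorem are
recovered, and for $\beta=1,4$ the factor $o(1)$ is improved to
$O(N^{-1/3})$; see Theorem~\ref{thm}.

As in the original proof, we start from the asymptotics of orthogonal
polynomials in \cite{DKMVZ}. The main difficulty for $\beta=1,4$ is to
bound the coefficients of Widom's correction term. We do this by
counting the zeros of one polynomial in the unit disc, and the same
count serves for both values of $\beta$. No determinant, partition
function or double integral of orthogonal polynomials is evaluated.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

This paper gives a new proof of the main theorem of Deift and Gioev in
\cite{DG2}. We begin with the setting and notation of that theorem. Let
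\[
 V(x)=\kappa_{2m}x^{2m}+\cdots,\qquad \kappa_{2m}>0,\qquad n=2m-1,
\]
be a real polynomial, $m\ge1$. The invariant ensembles associated with
$V$ have eigenvalue densities proportional to
\[
 \prod_{j<k}|x_j-x_k|^\beta\prod_j w_\beta(x_j),
 \qquad w_1=e^{-V/2},\quad w_2=w_4=e^{-V}.
\]
There are $N$ points $x_j$ for $\beta=1,2$, and $N/2$ points for
$\beta=4$. As in \cite{DG2}, \emph{$N$ is even when $\beta=1$ or $4$.}

Let $p_j$ be the orthonormal polynomials for $e^{-V}dx$, with positive
leading coefficients, and let $\phi_j=p_je^{-V/2}$. We write
\[
 (f,g)=\int_\R fg\,dx,\qquad Df=f',\qquad
 \eps f(x)=\frac12\int_\R\sgn(x-y)f(y)\,dy .
\]
For $\beta=2$ the correlations are governed by the Christoffel--Darboux
(CD) kernel
\[
 K_N(x,y)=\sum_{j=0}^{N-1}\phi_j(x)\phi_j(y).
\]
For $\beta=1,4$ they are governed by the matrix kernels of Tracy and
Widom \cite{TW2}. Let $\mu_1$ and $\mu_4$ be the inverses of the skew
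symmetric matrices $((\phi_j,\eps\phi_k))$ and $((\phi_j,\phi_k'))$,
$0\le j,k<N$, and put
\begin{equation}\label{S}
\begin{aligned}
 S_1(x,y)&=-\sum_{j,k=0}^{N-1}\phi_j(x)(\mu_1)_{jk}\,\eps\phi_k(y),\\
 S_4(x,y)&=\sum_{j,k=0}^{N-1}\phi_j'(x)(\mu_4)_{jk}\,\phi_k(y).
\end{aligned}
\end{equation}
These are the kernels $S_{N,1}$ and $S_{N/2,4}$ of \cite{DG2}. Then
\begin{align*}
 K_{N,1}(x,y)&=\begin{pmatrix}S_1(x,y)&(S_1D)(x,y)\\
 (\eps S_1)(x,y)-\frac12\sgn(x-y)&S_1(y,x)\end{pmatrix},\\
 K_{N/2,4}(x,y)&=\frac12\begin{pmatrix}S_4(x,y)&(S_4D)(x,y)\\
 (\eps S_4)(x,y)&S_4(y,x)\end{pmatrix},
\end{align*}
where $(SD)(x,y)=-\partial_yS(x,y)$ and $\eps$ acts on the first
variable.

Next we describe the scaling. For large $N$, the Mhaskar--Rakhmanov--Saff
numbers $c_N>0$ and $d_N$ are those for which the equilibrium measure of
$V_N(x)=N^{-1}V(c_Nx+d_N)$ has support $[-1,1]$. Its density is
$\frac1{2\pi}\sqrt{1-x^2}\,h_N(x)$, where $h_N(z)$ is the polynomial
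part at infinity of $V_N'(z)/\sqrt{z^2-1}$. Set
\[
 \alpha_N=\Big(\frac{h_N(1)^2}{2}\Big)^{1/3},\qquad
 \ell=\frac{c_N}{\alpha_NN^{2/3}},\qquad \xin=c_N+d_N+\ell\xi .
\]
For a matrix kernel $K=(K_{ij})$ let
\[
 \widetilde K(\xi,\eta)=
 \begin{pmatrix}\ell K_{11}&\ell^2K_{12}\\K_{21}&\ell K_{22}\end{pmatrix}
 (\xin,\etan).
\]
This is the scaled and conjugated kernel of \cite{DG2}, where $\ell$ is
written $\lambda_{(N)}^{-2}$.

The limits are built from
$\KA(\xi,\eta)=\int_0^\infty\Ai(\xi+t)\Ai(\eta+t)\,dt$. Define $K^{(1)}$
and $K^{(4)}$ by $K^{(\beta)}_{22}(\xi,\eta)=K^{(\beta)}_{11}(\eta,\xi)$
and
\begin{align*}
 2K^{(4)}_{11}(\xi,\eta)&=\KA(\xi,\eta)
   -\frac12\Ai(\xi)\int_\eta^\infty\Ai(t)\,dt,\\
 2K^{(4)}_{12}(\xi,\eta)&=-\partial_\eta\KA(\xi,\eta)
   -\frac12\Ai(\xi)\Ai(\eta),\\
 2K^{(4)}_{21}(\xi,\eta)&=-\int_\xi^\infty\KA(t,\eta)\,dt
   +\frac12\int_\xi^\infty\Ai(t)\,dt\int_\eta^\infty\Ai(t)\,dt,\\
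 K^{(1)}_{11}(\xi,\eta)&=\KA(\xi,\eta)
   +\frac12\Ai(\xi)\int_{-\infty}^\eta\Ai(t)\,dt
   =2K^{(4)}_{11}(\xi,\eta)+\frac12\Ai(\xi),\\
 K^{(1)}_{12}(\xi,\eta)&=2K^{(4)}_{12}(\xi,\eta),\\
 K^{(1)}_{21}(\xi,\eta)&=2K^{(4)}_{21}(\xi,\eta)
   -\frac12\int_\xi^\eta\Ai(t)\,dt-\frac12\sgn(\xi-\eta).
\end{align*}

\begin{theorem}\label{thm}
Let $V$ be as above and fix $L_0\in\R$. As $N\to\infty$, the following
estimates hold entry by entry, uniformly for $\xi,\eta\in[L_0,+\infty)$.

For $\beta=2$:
\begin{equation}\label{main2}
 \ell K_N(\xin,\etan)-\KA(\xi,\eta)=O(N^{-2/3})\,e^{-\xi-\eta}.
\end{equation}

For $\beta=1$:
\begin{equation}\label{main1}
 \widetilde K_{N,1}(\xi,\eta)-K^{(1)}(\xi,\eta)=O(N^{-1/3})
 \begin{pmatrix}e^{-\xi}&e^{-\xi-\eta}\\
 e^{-\xi}+e^{-\eta}&e^{-\eta}\end{pmatrix}.
\end{equation}

For $\beta=4$:
\begin{equation}\label{main4}
 \widetilde K_{N/2,4}(\xi,\eta)-K^{(4)}(\xi,\eta)
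 =O(N^{-1/3})\,e^{-\xi-\eta}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{thm} contains \cite[Theorem~1.1]{DG2}. In that theorem the
weights are $e^{-c\xi}$, $e^{-c\eta}$ for some $c>0$, the $21$ entry in
\eqref{main1} has weight $1$, and $o(1)$ stands in place of
$O(N^{-1/3})$. The exponent in \eqref{main4} cannot be improved in
general; see Remark~\ref{sharp}.
\end{remark}

We now compare the proof with earlier ones. Widom \cite{W} showed that
$S_1$ and $S_4$ differ from $K_N$ by terms of bounded rank. The
coefficients of these terms involve the inverse of an $n\times n$ matrix
built from the numbers $(\phi_j,\eps\phi_k)$ and $(\phi_j,\phi_k')$. The
central problem is to bound this inverse uniformly in $N$, and three
methods have been used.

Deift and Gioev \cite{DG1} compute the asymptotics of the double
integrals $(\phi_j,\eps\phi_k)$, and then show by explicit estimates that
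the limiting determinant is nonzero for every $m$. Costin, Deift and
Gioev \cite{CDG} shortened the second step; see also the book
\cite{DG3}. The proof in \cite{DG2} depends on both steps, and for
$\beta=1$ on further identities among the blocks of Widom's matrices.

Shcherbina \cite{Sh1,Sh2} treats $\beta=1$ for varying weights with an
even, analytic, one-interval potential. She factors the Toeplitz limit of
the matrix of $D$, reconstructs the numbers $(\phi_j,\eps\phi_k)$ from the
factorization, excludes small eigenvalues, and obtains an asymptotic
formula for $\mu_1$. This is the work closest to ours.

Kriecherbauer and Shcherbina \cite{KS}, and Shcherbina \cite{Sh3} for
several intervals, use Stojanovic's expression \cite{St} for the
determinant as a ratio of partition functions. They expand the partition
functions by means of loop equations and deduce universality in the bulk.

The last two methods apply to potentials which we do not consider. So do
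the proofs of edge universality for general $\beta$ in
\cite{BEY,BFG,KRV}; these concern the laws of the eigenvalues, rather
than weighted estimates on the entries of the kernels.

We end the introduction with the form of Widom's reduction that we use.
Let
\[
 \cH=\operatorname{span}\{\phi_j:0\le j<N\},\qquad
 \cW=\operatorname{span}\{\phi_{N+j}:-n\le j<n\}.
\]
Let $P$ be the projection with kernel $K_N$, and $Q=I-P$. Operator
identities are understood on finite linear combinations of the $\phi_j$,
although $P$ will also be applied to bounded functions. Since
$\phi_k'=(p_k'-\frac12V'p_k)e^{-V/2}$ and $D$ is skew symmetric,
\begin{equation}\label{band}
 (\phi_j,\phi_k')=-\tfrac12\sgn(j-k)\,(\phi_j,V'\phi_k),
\end{equation}
and this is zero for $|j-k|>n$. Write $D_{jk}=(\phi_{N+j},\phi_{N+k}')$.
The operators $QDP$ and $-PDQ$ have range in $\cW$, and their kernels are
$R(x,y)$ and $R(y,x)$, where
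\[
 R(x,y)=\sum_{j=0}^{n-1}\sum_{k=-n}^{-1}
 D_{jk}\,\phi_{N+j}(x)\phi_{N+k}(y).
\]
The identity $DP-PD=QDP-PDQ$ therefore reads
\begin{equation}\label{W2}
 (\partial_x+\partial_y)K_N(x,y)=R(x,y)+R(y,x).
\end{equation}

Regard $\mu_1,\mu_4$ as operators which vanish on $\cH^\perp$ and invert
$P\eps P$, $PDP$ on $\cH$. By \eqref{S}, $S_1D=\mu_1$ and $S_4D=D\mu_4D$.
Introduce the \emph{skew symmetric} operators
\begin{equation}\label{G}
 G_1=\mu_1-PDP,\qquad G_4=QD\mu_4DQ .
\end{equation}
Then $\mu_1=PD-PDQ+G_1$. Also $D\mu_4D=PD+QDP+G_4$, because
$PD\mu_4=\mu_4DP=P$. In terms of kernels,
\begin{equation}\label{W14}
\begin{aligned}
 (S_1D)(x,y)&=-\partial_yK_N(x,y)+R(y,x)+G_1(x,y),\\
 (S_4D)(x,y)&=-\partial_yK_N(x,y)+R(x,y)+G_4(x,y).
\end{aligned}
\end{equation}

At the edge all the functions $\phi_{N+j}$, $j$ fixed, agree to leading
order. Skew symmetry then removes $G_\beta$ from the limit, as soon as we
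know that $G_\beta$ has range in $\cW$ and is no larger than $R$. This
cancellation is taken from \cite{DG2}. Formula \eqref{W2} was used at the
edge in \cite{TW1,TW3} for Gaussian weights and in \cite{Sh2} for more
general ones. The cancellation which gives the rate in \eqref{main2} is
familiar from the Gaussian case \cite{JM}. The factorization
\eqref{sigma} below is Shcherbina's \cite{Sh1}; she also remarks there
that a priori bounds on $\eps\phi_j$ would allow the plain Toeplitz
approximation to be used, as we do.

To our knowledge, the new part is Proposition~\ref{key}, which bounds
$G_1$ and $G_4$ without computing them, together with the evaluation of
$S_1(x,+\infty)$ that follows from it. A count of zeros, in the manner of
the classical Wiener--Hopf method, gives $n-1$ linear conditions on $n$
unknowns. The last condition comes from pairing with the constant $1$ when
$\beta=4$, and with the \emph{lowest} function $\phi_0$ when $\beta=1$.

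In Section~\ref{sec2} we deduce Theorem~\ref{thm} from estimates on the
terms in \eqref{W14} and on $S_1(x,+\infty)$. Section~\ref{sec3} treats
$K_N$ and $R$, and Section~\ref{sec4} the remaining terms. The asymptotic
results that we quote without proof are all listed in
Subsection~\ref{facts}.

\textbf{Notational remark:} Positive constants $c,C$, and the constants
in $O(\cdot)$, may depend on $V$, $L_0$ and on indices said to be fixed,
but not on $N,\xi,\eta$. Throughout, $N$ is large, linear spans are real,
and $\|\cdot\|$ is the norm in $L^2(\R)$ or the corresponding operator
norm.

\section{Proof of Theorem \ref{thm}}\label{sec2}

Estimate \eqref{main2} is part of Proposition~\ref{CD}. For $\beta=1,4$
we insert in \eqref{W14} the estimates \eqref{dK} and \eqref{Rest} of that
proposition, together with the bound \eqref{Gest} on $G_\beta$. In both
cases the result is
\begin{equation}\label{e12}
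 \ell^2(S_\beta D)(\xin,\etan)
 =2K^{(4)}_{12}(\xi,\eta)+O(N^{-1/3})e^{-\xi-\eta}.
\end{equation}
This settles the $12$ entries. The other entries follow by integration.

\subsection{The case $\beta=4$}
By \eqref{S}, $S_4$ and $\eps S_4$ vanish at infinity in each variable.
Hence
\[
 S_4(x,y)=\int_y^\infty(S_4D)(x,t)\,dt,\qquad
 (\eps S_4)(x,y)=-\int_x^\infty S_4(t,y)\,dt .
\]
Integrating \eqref{e12} in the second variable, and then in the first, we
obtain \eqref{main4}.

\subsection{The case $\beta=1$}
Here there is a boundary term $v(x)=S_1(x,+\infty)$. By \eqref{S} the
kernel $\eps S_1$ is skew symmetric, also when its arguments are infinite.
Thus $(\eps S_1)(+\infty,+\infty)=0$ and
$(\eps S_1)(+\infty,y)=-(\eps S_1)(y,+\infty)=\int_y^\infty v(t)\,dt$.
Therefore
\begin{align*}
 S_1(x,y)&=v(x)+\int_y^\infty(S_1D)(x,t)\,dt,\\
 (\eps S_1)(x,y)&=\int_y^\infty v(t)\,dt-\int_x^\infty S_1(t,y)\,dt .
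\end{align*}
We prove in \eqref{vest} that
$\ell v(\xin)=\frac12\Ai(\xi)+O(N^{-1/3})e^{-\xi}$. The terms containing
$S_1D$ are evaluated as for $\beta=4$. The terms containing $v$ add
$\frac12\Ai(\xi)+O(N^{-1/3})e^{-\xi}$ to the scaled $11$ entry, and
\[
 -\frac12\int_\xi^\eta\Ai(t)\,dt+O(N^{-1/3})(e^{-\xi}+e^{-\eta})
\]
to the $21$ entry. The term $\frac12\sgn(x-y)$ is unchanged by the
scaling. This proves \eqref{main1}. \qed

\section{The Christoffel--Darboux kernel at the edge}\label{sec3}

In this section $N$ may have either parity.

\subsection{Facts quoted from \cite{DKMVZ}}\label{facts}
The following statements are taken from \cite{DKMVZ}; see Section~2 of
that paper, in particular Theorems~2.1 and~2.2, and Proposition~5.3.

\smallskip
(A) The numbers $N^{-1/(2m)}c_N$ and $d_N$ have asymptotic expansions to
all orders in nonnegative powers of $N^{-1/(2m)}$, and the first has a
positive limit. Hence the coefficients of $V_N$ and $h_N$ have such
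expansions, and $h_N$ converges to a polynomial $h$ of degree exactly
$n-1$. Moreover $h_N\ge c>0$ on $\R$.

\smallskip
(B) In the recurrence
$x\phi_N=b_N\phi_{N+1}+a_N\phi_N+b_{N-1}\phi_{N-1}$,
\[
 b_{N-1}/c_N=\tfrac12+O(N^{-1}),\qquad (a_N-d_N)/c_N=O(N^{-1}).
\]

(C) Put $\Phi_N(x)=c_N^{1/2}\phi_N(c_Nx+d_N)$ and, for $x$ near $1$,
\begin{align*}
 \zeta_N(x)&=(x-1)\Big(\frac{3N}4\int_0^1\sqrt{s(2+s(x-1))}\;
 h_N(1+s(x-1))\,ds\Big)^{2/3},\\
 F_N(x)&=\Big(\frac{x+1}{x-1}\,\zeta_N(x)\Big)^{1/4}.
\end{align*}
Thus $\frac23\zeta_N^{3/2}=\frac N2\int_1^x\sqrt{t^2-1}\,h_N(t)\,dt$ for
$x>1$; in \cite{DKMVZ} the function $\zeta_N$ is called $f_N$. For each
sufficiently small fixed $\delta>0$, the following hold uniformly in $x$.
For $|x-1|\le\delta$,
\begin{equation}\label{airy}
 \Phi_N=F_N\Ai(\zeta_N)\big(1+O(N^{-1})\big)
 -F_N^{-1}\Ai'(\zeta_N)\big(1+O(N^{-1})\big).
\end{equation}
For $|x|\le1-\delta$,
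\begin{equation}\label{bulk}
 \Phi_N(x)=\frac{\sqrt{2/\pi}}{(1-x^2)^{1/4}}
 \cos\Big(\frac N2\int_1^x\!\sqrt{1-t^2}\,h_N(t)\,dt
 +\frac{\arcsin x}2\Big)+O(N^{-1}).
\end{equation}
For $x\ge1+\delta$,
\begin{equation}\label{ext}
 |\Phi_N(x)|\le C\exp\Big(-\frac N2\int_1^x\sqrt{t^2-1}\,h_N(t)\,dt\Big)
 \le Ce^{-cN(x-1)}.
\end{equation}

Replacing $V(x)$ by $V(-x)$ turns $\Phi_N(x)$ into $(-1)^N\Phi_N(-x)$ and
$h_N(x)$ into $h_N(-x)$. So (C) also describes $\Phi_N$ for
$x\le-1+\delta$.

We fix $\delta<\frac14$ so small that, on $|x-1|\le\delta$, the functions
$N^{-2/3}\zeta_N'$ and $N^{-1/6}F_N$ lie between two positive constants
and have bounded derivatives. This is possible by (A) and the formula for
$\zeta_N$. Our small parameter is
\[
 \tau=\Big(\frac4{Nh_N(1)}\Big)^{1/3}\asymp N^{-1/3}.
\]
The definitions give
\begin{equation}\label{tau}
 \ell=\frac{c_N\tau^2}2,\qquad \ell\tau=\frac{2c_N}{Nh_N(1)},\qquad
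 \zeta_N'(1)=\frac2{\tau^2},\qquad F_N(1)^2=\frac2\tau .
\end{equation}

We also use standard facts about the Airy function \cite[\S10.4]{AS}. It
is bounded, and $|\Ai'(t)|\le C(1+|t|)^{1/4}$. At $+\infty$ it decays,
with all its derivatives, faster than any exponential. Finally
$\int_{-\infty}^\infty\Ai=1$, and $\int_{-\infty}^t\Ai=O(|t|^{-3/4})$ as
$t\to-\infty$.

\subsection{The matrix of $D$}
Define bounded real numbers $t_l$, depending on $N$, by
\[
 V_N'(\cos\theta)=\mathrm{const}+4\sum_{l=1}^nt_l\cos l\theta,\qquad
 t_{-l}=-t_l,\qquad t_l=0\ \text{ for }|l|>n .
\]
For the Chebyshev polynomials $T_l$, $U_l$, the polynomial part of
$T_l(z)/\sqrt{z^2-1}$ is $U_{l-1}(z)$. Hence
\begin{equation}\label{cheb}
 h_N(\cos\theta)\sin\theta=4\sum_{l=1}^nt_l\sin l\theta,\qquad
 h_N(1)=4\sum_{l=1}^nl\,t_l .
\end{equation}

\begin{lemma}\label{toeplitz}
Uniformly for $|j|\le N/3$ and $|k-j|\le n$,
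\begin{equation}\label{Djk}
 D_{jk}=\frac N{c_N}\Big(t_{k-j}+O\Big(\frac{1+|j|}N\Big)\Big).
\end{equation}
In particular $\|QDP\|=\|PDQ\|\le CN/c_N$, and for fixed $j,k$
\begin{equation}\label{Dfixed}
 \ell\tau D_{jk}=\frac{2t_{k-j}}{h_N(1)}+O(\tau^3).
\end{equation}
\end{lemma}

\begin{proof}
In the basis $\{\phi_j\}$, multiplication by $(x-d_N)/c_N$ is a
tridiagonal matrix $J$, and multiplication by $V'$ is $(N/c_N)V_N'(J)$.
By (A) and (B), for $|i|\le N/2$ the three entries in row $N+i$ of $J$
differ from $\frac12,0,\frac12$ by $O((1+|i|)/N)$. The $(N+j,N+k)$ entry
of $V_N'(J)$ is a polynomial of degree at most $n$, with bounded
coefficients, in the entries of the rows with $|i-j|\le n$. Replacing
these entries by $\frac12,0,\frac12$ gives the corresponding entry of the
Toeplitz matrix with symbol $V_N'(\cos\theta)$. For $j\ne k$ this is
$2t_{|j-k|}$. Now use \eqref{band} and \eqref{tau}.
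\end{proof}

\subsection{Estimates on the functions $\phi_{N+j}$}
Set
\[
 \psi_j(\xi)=(\ell/\tau)^{1/2}\,\phi_{N+j}(\xin).
\]

\begin{lemma}\label{edge}
For fixed $j\in\mathbb Z$, uniformly for $\xi\ge L_0$,
\begin{align}
 \psi_j(\xi)&=\Ai(\xi)-(j+\tfrac12)\tau\Ai'(\xi)+O(\tau^2)e^{-\xi},
 \label{psi}\\
 \psi_j'(\xi)&=\Ai'(\xi)+O(\tau)e^{-\xi}.\label{dpsi}
\end{align}
\end{lemma}

\begin{proof}
We may assume $L_0\le0$. We first show that, for $\xi\ge L_0-1$,
\begin{equation}\label{psi0}
 \psi_0(\xi)=\Ai(\xi)-\tfrac12\tau\Ai'(\xi)+O(\tau^2)e^{-2\xi}.
\end{equation}
By \eqref{tau}, $\psi_0(\xi)=(\tau/2)^{1/2}\Phi_N(x)$ with
$x=1+\tau^2\xi/2$. If $\xi\le N^{1/6}$, then
\[
 \zeta_N(x)=\xi+O(\tau^2\xi^2),\qquad
 (\tau/2)^{1/2}F_N(x)=1+O(\tau^2|\xi|),
\]
and $\tau^2\xi^2=o(1)$. So \eqref{airy} gives \eqref{psi0} with error
$O(\tau^2)(1+\xi^2)e^{-3\xi}$. If $\xi\ge N^{1/6}$, then $\psi_0$, $\Ai$
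and $\Ai'$ are each $O(e^{-3\xi})=O(\tau^2)e^{-2\xi}$. For $\psi_0$ this
follows from \eqref{airy} and $\zeta_N(x)\ge c\xi$ when $x\le1+\delta$,
and from \eqref{ext} and $N\tau^2\to\infty$ when $x\ge1+\delta$.

Now let $E_N=c_N+d_N$ and $\omega=(E_{N+1}-E_N)/\ell$. By (A), we have
$\omega=O(\tau)$ and $E_{N+j}-E_N=j\ell\omega+O(c_NN^{-2})$. Also, when
$N$ is replaced by $N+j$, both $\ell$ and $\tau$ change by factors
$1+O(N^{-1})$. Hence $\xin=(\xi_j)^{(N+j)}$ with
\[
 \xi_j=\xi-j\omega+O\big((1+|\xi|)/N\big).
\]
Apply \eqref{psi0} with $N+j$ and $\xi_j$ in place of $N$ and $\xi$, and
expand about $\xi$. Since $\xi_j\ge\xi/2-C$, this gives
\begin{equation}\label{psiom}
 \psi_j(\xi)=\Ai(\xi)-(j\omega+\tfrac12\tau)\Ai'(\xi)+O(\tau^2)e^{-\xi}.
\end{equation}

Insert \eqref{psiom} and \eqref{Dfixed} in the exact relation
$\tau\psi_k'=\sum_{|j-k|\le n}\ell\tau D_{jk}\psi_j$. We have
$\sum_jt_{k-j}=0$, and $-\sum_jj\,t_{k-j}=h_N(1)/2$ by \eqref{cheb}. Thus
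\begin{equation}\label{dpsiom}
 \tau\psi_k'(\xi)=\omega\Ai'(\xi)+O(\tau^2)e^{-\xi}.
\end{equation}
Integration over $[0,\infty)$ yields
$\tau\psi_k(0)=\omega\Ai(0)+O(\tau^2)$. But $\psi_k(0)=\Ai(0)+O(\tau)$ and
$\Ai(0)\ne0$, so $\omega=\tau+O(\tau^2)$. Now \eqref{psiom} and
\eqref{dpsiom} become \eqref{psi} and \eqref{dpsi}.
\end{proof}

\subsection{Estimates on $K_N$ and $R$}

\begin{proposition}\label{CD}
Estimate \eqref{main2} holds. Moreover, uniformly for $\xi,\eta\ge L_0$,
\begin{align}
 \ell^2(\partial_yK_N)(\xin,\etan)
 &=\partial_\eta\KA(\xi,\eta)+O(\tau)e^{-\xi-\eta},\label{dK}\\
 \ell^2R(\xin,\etan)
 &=-\tfrac12\Ai(\xi)\Ai(\eta)+O(\tau)e^{-\xi-\eta}.\label{Rest}
\end{align}
\end{proposition}

\begin{proof}
In this proof, sums run over $0\le j<n$ and $-n\le k<0$. Put
\[
 \rho(\xi,\eta)=\ell^2R(\xin,\etan)
 =\sum\ell\tau D_{jk}\,\psi_j(\xi)\psi_k(\eta).
\]
For $1\le l\le n$ there are $l$ pairs with $j-k=l$, so
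$\sum t_{j-k}=h_N(1)/4$. The involution $(j,k)\mapsto(-1-k,-1-j)$
preserves $j-k$, and hence
\[
 s_N:=\frac2{h_N(1)}\sum(j+\tfrac12)\,t_{j-k}
 =-\frac2{h_N(1)}\sum(k+\tfrac12)\,t_{j-k}=O(1).
\]
By \eqref{Dfixed} and \eqref{psi},
\begin{equation}\label{rho}
\begin{aligned}
 \rho(\xi,\eta)={}&-\tfrac12\Ai(\xi)\Ai(\eta)
 +\tau s_N\big(\Ai'(\xi)\Ai(\eta)-\Ai(\xi)\Ai'(\eta)\big)\\
 &+O(\tau^2)e^{-\xi-\eta},
\end{aligned}
\end{equation}
which contains \eqref{Rest}. The term of order $\tau$ is skew symmetric.
It therefore cancels in $\rho^+(\xi,\eta)=\rho(\xi,\eta)+\rho(\eta,\xi)$:
\[
 \rho^+(\xi,\eta)=-\Ai(\xi)\Ai(\eta)+O(\tau^2)e^{-\xi-\eta}.
\]
Differentiating the finite sum that defines $\rho$ and using
\eqref{dpsi}, we also find
\[
 \partial_\eta\rho^+(\xi,\eta)=-\Ai(\xi)\Ai'(\eta)+O(\tau)e^{-\xi-\eta}.
\]
As $K_N$ vanishes at infinity, \eqref{W2} gives
\[
 \ell K_N(\xin,\etan)=-\int_0^\infty\rho^+(\xi+t,\eta+t)\,dt ,
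\]
and \eqref{main2} and \eqref{dK} follow.
\end{proof}

\section{The correction terms for $\beta=1$ and $4$}\label{sec4}

For $f=\sum_{j=-n}^{n-1}f_j\phi_{N+j}\in\cW$ we write
$\hat f(z)=\sum_jf_jz^j$, and we set $f_j=0$ for all other $j$. Let
\[
 \nu=(c_N/N)^{1/2},\qquad A_\pm=\big(2/h_N(\pm1)\big)^{1/2}.
\]
The numbers $A_\pm$ have positive limits, and $\ell\tau=(\nu A_+)^2$ by
\eqref{tau}.

\subsection{Integrals of the functions $\phi_{N+j}$}
The next lemma expresses the fact that only the two edges contribute to
the integral of $\phi_{N+j}$. Estimates of this kind appear in
\cite{DG1}; we include a proof.

\begin{lemma}\label{integrals}
For even $N$, uniformly for $f\in\cW$,
\begin{align}
 \sup_\R|\eps f|&\le C\nu\|f\|,\label{int0}\\
 (f,1)&=\nu\big(A_+\hat f(1)+A_-\hat f(-1)+O(\tau)\|f\|\big),\label{int4}\\
 -2\,\frac{(\eps f,\phi_0)}{(1,\phi_0)}
 &=\nu\big(A_+\hat f(1)-A_-\hat f(-1)+O(\tau)\|f\|\big).\label{int1}
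\end{align}
\end{lemma}

\begin{proof}
We claim that for $N$ of either parity, uniformly in $a$,
\begin{equation}\label{claim}
 \int_a^\infty\Phi_N\,dx=
 \begin{cases}
 O(N^{-1/2}),&a\ge1-\delta,\\
 A_+N^{-1/2}+O(N^{-5/6}),&|a|\le1-\delta .
 \end{cases}
\end{equation}
By \eqref{ext}, the region $x\ge1+\delta$ contributes $O(e^{-cN})$. By
\eqref{bulk} and one integration by parts, any subinterval of
$[-1+\delta,1-\delta]$ contributes $O(N^{-1})$. It remains to integrate
\eqref{airy} over $[a,1+\delta]$ for $|a-1|\le\delta$.

Both terms in \eqref{airy} are $O(N^{1/6})$, so the errors $O(N^{-1})$
contribute $O(N^{-5/6})$. Next,
$F_N^{-1}\Ai'(\zeta_N)=(F_N\zeta_N')^{-1}\frac d{dx}\Ai(\zeta_N)$. The
function $(F_N\zeta_N')^{-1}$ and its derivative are $O(N^{-5/6})$, so
this term also contributes $O(N^{-5/6})$, by integration by parts.

For the main term put $g_N=F_N/\zeta_N'$. Then $g_N$ and $g_N'$ are
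$O(N^{-1/2})$, and $g_N(1)=A_+N^{-1/2}$ by \eqref{tau}. Let
$B(t)=\int_t^\infty\Ai-\mathbf 1_{t<0}$. This function jumps by $1$ at
$t=0$, has derivative $-\Ai$ elsewhere, and satisfies
$|B(\zeta_N(x))|\le C\min(1,N^{-1/2}|x-1|^{-3/4})$. Therefore
\begin{align*}
 \int_a^{1+\delta}F_N\Ai(\zeta_N)\,dx
 &=g_N(1)\mathbf 1_{a<1}-\big[g_NB(\zeta_N)\big]_a^{1+\delta}
 +\int_a^{1+\delta}g_N'B(\zeta_N)\,dx\\
 &=g_N(1)\mathbf 1_{a<1}+g_N(a)B(\zeta_N(a))+O(N^{-1}).
\end{align*}
The middle term in the last line is $O(N^{-1/2})$ for all $a$, and
$O(N^{-1})$ for $a=1-\delta$. This proves \eqref{claim}.

Now let $N$ be even. Apply \eqref{claim} to both $V(x)$ and $V(-x)$, with
$N+j$ in place of $N$, where $-n\le j<n$. This replacement changes $\nu$
and $A_\pm$ by factors $1+O(N^{-1})$. We find that the integral of
$\phi_{N+j}$ over any interval is $O(\nu)$, and that for $|y|\le c_N/2$
\[
 \int_y^\infty\phi_{N+j}=\nu\big(A_++O(\tau)\big),\qquad
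 \int_{-\infty}^y\phi_{N+j}=\nu\big((-1)^jA_-+O(\tau)\big).
\]
This proves \eqref{int0} and \eqref{int4}. It also shows that
$-2\eps f(y)$ equals the right side of \eqref{int1}, uniformly for
$|y|\le c_N/2$. Finally, $\phi_0/(1,\phi_0)$ is a probability density
proportional to $e^{-V/2}$, and its mass on $|y|>c_N/2$ is $O(e^{-cN})$.
Together with \eqref{int0} this gives \eqref{int1}.
\end{proof}

\subsection{The main estimate}
By \eqref{cheb} we have the factorization
\begin{equation}\label{sigma}
 \sigma_N(z):=\sum_{l=-n}^nt_lz^{n-l}
 =\frac14(1-z^2)\,z^{n-1}h_N\Big(\frac{z+z^{-1}}2\Big).
\end{equation}
The $n-1$ zeros of $h_N$ converge to those of $h$, none of which lies in
$[-1,1]$. The map $z\mapsto(z+z^{-1})/2$ is conformal from the punctured
unit disc onto $\mathbb C\setminus[-1,1]$. Hence there is $r<1$,
independent of $N$, such that \emph{$\sigma_N$ has $n-1$ zeros in
$|z|\le r$}, counted with multiplicity.

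\begin{proposition}\label{key}
There is a constant $C$ such that the following holds for all large even
$N$, all $f\in\cW$ and all $\gamma\in\R$.
\begin{enumerate}
\item[(a)] If $P(\eps f+\gamma)=0$, then
$\|f\|\le C\big(\|Qf\|+|\gamma|/\nu\big)$.
\item[(b)] If $\eps f\in\cH$, then $\|f\|\le C\|Pf\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with a difference equation. Let $f\in\cW$, $\|f\|=1$ and
$|\gamma|\le\nu$. Put
\[
 w=\eps f+\gamma,\qquad u_k=\frac N{c_N}\,(w,\phi_{N+k}).
\]
Since $\|\Phi_N\|=1$, the Schwarz inequality on $[-2,2]$ and the bound
\eqref{ext}, with its reflection, give $\int|\Phi_N|\le C$. Equivalently,
$\int|\phi_N|\le Cc_N^{1/2}$. Using this with $N+k$ in place of $N$,
together with \eqref{int0}, we get
\begin{equation}\label{apriori}
 |u_k|\le CN^{1/2},\qquad |k|\le N/2 .
\end{equation}
Integration by parts gives
$f_j=-(w,\phi_{N+j}')=\sum_kD_{jk}(w,\phi_{N+k})$. So by \eqref{Djk} and
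\eqref{apriori},
\begin{equation}\label{diffeq}
 \sum_kt_{k-j}u_k=f_j+O\big((1+|j|)N^{-1/2}\big),\qquad |j|\le N/3 .
\end{equation}

Suppose that (a) is false. Then along a sequence of even $N\to\infty$
there are $f$ and $\gamma$ with $Pw=0$, $\|f\|=1$, $\|Qf\|\to0$ and
$\gamma/\nu\to0$. In particular $(w,\phi_0)=0$, so the left side of
\eqref{int1} equals $2\gamma$. Thus
\begin{equation}\label{three}
 u_k=0\ \ (k<0),\qquad f_j\to0\ \ (j\ge0),\qquad
 A_+\hat f(1)-A_-\hat f(-1)\to0 .
\end{equation}
We show that \eqref{apriori}--\eqref{three} are incompatible with
$\sum f_j^2=1$.

After passing to a subsequence, the polynomials $z^n\hat f(z)$ converge to
a real polynomial $q\not\equiv0$ of degree at most $n-1$. Since $n$ is
odd, the last relation in \eqref{three} gives
\begin{equation}\label{signs}
 q(1)\,q(-1)\le0 .
\end{equation}
Let $M=\lfloor N/4\rfloor$ and $U(z)=\sum_{k=0}^Mu_kz^k$. Then
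\[
 \sigma_N(z)U(z)=\sum_{j=-n}^{M+n}z^{n+j}\sum_{k=0}^Mt_{k-j}u_k .
\]
For $j\le M-n$ the inner sum is the left side of \eqref{diffeq}, because
$u_k=0$ for $k<0$. For the other $2n$ values of $j$ it is $O(N^{1/2})$. It
follows that
\[
 \sigma_N(z)U(z)=z^n\hat f(z)+O(N^{-1/2})+O(N^{1/2}|z|^M)
 \longrightarrow q(z),
\]
uniformly on compact subsets of the open unit disc. Each polynomial on the
left has at least $n-1$ zeros in $|z|\le r$. By Hurwitz's theorem, so does
$q$. Hence $q$ has degree exactly $n-1$ and has no zeros in $|z|\ge1$. As
$n-1$ is even, $q(1)$ and $q(-1)$ both have the sign of the leading
coefficient of $q$. This contradicts \eqref{signs} and proves (a).

Suppose that (b) is false. Then along a sequence of even $N\to\infty$
there are $f$ with $w=\eps f\in\cH$, $\|f\|=1$ and $\|Pf\|\to0$. Now
$u_k=0$ for $k\ge0$, and $f_j\to0$ for $j<0$. Also $(f,1)=2w(+\infty)=0$,
so $A_+\hat f(1)+A_-\hat f(-1)\to0$ by \eqref{int4}. Reflect the indices:
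\[
 f_j^*=f_{-1-j},\qquad u_k^*=-u_{-1-k}.
\]
Since $t_{-l}=-t_l$, the pair $f^*,u^*$ satisfies \eqref{apriori} and
\eqref{diffeq} for all the indices used above. Since
$\sum_jf_j^*(\pm1)^j=\pm\hat f(\pm1)$, it satisfies \eqref{three} as well.
We have just seen that this is impossible.
\end{proof}

We apply the proposition to prove that, for $\beta=1,4$,
\begin{equation}\label{Gbound}
 \operatorname{Ran}G_\beta\subset\cW,\qquad \|G_\beta\|\le CN/c_N .
\end{equation}
Let us first see that this suffices. By \eqref{Gbound} and skew symmetry,
\[
 \ell^2G_\beta(\xin,\etan)
 =\sum_{j,k=-n}^{n-1}\Gamma_{jk}\,\psi_j(\xi)\psi_k(\eta),\qquad
 \Gamma_{jk}=\ell\tau\,(\phi_{N+j},G_\beta\phi_{N+k}),
\]
where $\Gamma_{jk}=O(1)$ and $\sum_{j,k}\Gamma_{jk}=0$. Hence \eqref{psi}
gives the estimate used in Section~\ref{sec2}:
\begin{equation}\label{Gest}
 \ell^2G_\beta(\xin,\etan)=O(\tau)e^{-\xi-\eta},\qquad \xi,\eta\ge L_0 .
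\end{equation}

\subsection{The case $\beta=4$}
Let $g$ be a finite linear combination of the $\phi_j$, and put
$f=D\mu_4DQg$. Then $\eps f=\mu_4DQg\in\cH$, and
\[
 Pf=PDQg,\qquad Qf=QDP(\eps f)=G_4g .
\]
Both $Pf$ and $Qf$ lie in $\cW$. By Proposition~\ref{key}(b) and
Lemma~\ref{toeplitz},
\[
 \|G_4g\|\le\|f\|\le C\|PDQg\|\le C(N/c_N)\|g\| .
\]
This proves \eqref{Gbound} for $\beta=4$.

\begin{remark}\label{sharp}
If $m=1$, then $G_4$ is skew symmetric with range in the span of $\phi_N$,
so $G_4=0$. Also $s_N=\frac14$. By \eqref{W14}, \eqref{main2} and
\eqref{rho}, the $11$ entry of the left side of \eqref{main4} is
\[
 \frac\tau8\Big(\Ai'(\xi)\int_\eta^\infty\Ai(t)\,dt
 +\Ai(\xi)\Ai(\eta)\Big)+O(\tau^2),
\]
so the order $N^{-1/3}$ is attained. The rate $N^{-1/(2m)}$ mentioned for
$\beta=4$ in \cite[Remark~1.1]{DG2} should therefore be read for $m\ge2$,
where it follows from \eqref{main4}.
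\end{remark}

\subsection{The case $\beta=1$}
For $k<N-n$ we have $\phi_k'\in\cH$ by \eqref{band}. Moreover
$(f,\phi_k)=-(\eps f+\gamma,\phi_k')$ for any finite linear combination
$f$ of the $\phi_j$ and any constant $\gamma$. Thus
\begin{equation}\label{support}
 P(\eps f+\gamma)=0\quad\Longrightarrow\quad Pf\in\cW .
\end{equation}

\subsubsection{The operator $G_1$}
Since $G_1=G_1P$, it is enough to consider $G_1g$ for $g\in\cH$. Put
$f=\mu_1g-g'$. Then
\[
 P\eps f=g-g=0,\qquad Pf=G_1g,\qquad Qf=-QDPg\in\cW .
\]
By \eqref{support}, $G_1g\in\cW$ and hence $f\in\cW$. By
Proposition~\ref{key}(a) with $\gamma=0$,
\[
 \|G_1g\|\le\|f\|\le C\|QDPg\|\le C(N/c_N)\|g\| .
\]
This proves \eqref{Gbound} for $\beta=1$.

\subsubsection{The boundary term}
As $\eps\phi_k(+\infty)=\frac12(1,\phi_k)$, formula \eqref{S} shows that
$v=S_1(\cdot,+\infty)$ equals $-\frac12\mu_1P1$. In other words,
\begin{equation}\label{veq}
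 v\in\cH,\qquad P(\eps v+\tfrac12)=0 .
\end{equation}
By \eqref{support}, $v\in\cW$, and by Proposition~\ref{key}(a),
$\|v\|\le C/\nu$.

Pair \eqref{veq} with $v$ and then with $\phi_0$. Since $(\eps v,v)=0$,
this gives $(v,1)=0$ and $-2(\eps v,\phi_0)=(1,\phi_0)$. By \eqref{int4}
and \eqref{int1},
\begin{align*}
 \nu A_+\hat v(1)+\nu A_-\hat v(-1)&=O(\tau),\\
 \nu A_+\hat v(1)-\nu A_-\hat v(-1)&=1+O(\tau).
\end{align*}
Hence $\nu A_+\hat v(1)=\frac12+O(\tau)$. Finally we use
$(\ell\tau)^{1/2}=\nu A_+$, the bound $\nu v_j=O(1)$ and \eqref{psi}, and
obtain
\begin{equation}\label{vest}
 \ell v(\xin)=\nu A_+\sum_jv_j\psi_j(\xi)
 =\tfrac12\Ai(\xi)+O(\tau)e^{-\xi},\qquad \xi\ge L_0 .
\end{equation}
This is the last of the estimates used in Section~\ref{sec2}, and the
proof of Theorem~\ref{thm} is complete.

\begin{thebibliography}{DKMVZ}

\bibitem[AbSt]{AS} M.~Abramowitz and I.~A.~Stegun,
\textit{Handbook of Mathematical Functions.} Dover, New York, 1966.

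\bibitem[BFG]{BFG} F.~Bekerman, A.~Figalli and A.~Guionnet,
\textit{Transport maps for $\beta$-matrix models and universality.}
Comm. Math. Phys. \textbf{338} (2015), 589--619.

\bibitem[BEY]{BEY} P.~Bourgade, L.~Erd\H{o}s and H.-T.~Yau,
\textit{Edge universality of beta ensembles.}
Comm. Math. Phys. \textbf{332} (2014), 261--353.

\bibitem[CDG]{CDG} O.~Costin, P.~Deift and D.~Gioev,
\textit{On the proof of universality for orthogonal and symplectic
ensembles in random matrix theory.}
J. Stat. Phys. \textbf{129} (2007), 937--948. arXiv:math-ph/0610063.

\bibitem[DG1]{DG1} P.~Deift and D.~Gioev,
\textit{Universality in random matrix theory for orthogonal and symplectic
ensembles.} Int. Math. Res. Pap. (2007), Art. ID rpm004.
arXiv:math-ph/0411075.

\bibitem[DG2]{DG2} P.~Deift and D.~Gioev,
\textit{Universality at the edge of the spectrum for unitary, orthogonal
and symplectic ensembles of random matrices.}
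Comm. Pure Appl. Math. \textbf{60} (2007), 867--910.
arXiv:math-ph/0507023.

\bibitem[DG3]{DG3} P.~Deift and D.~Gioev,
\textit{Random Matrix Theory: Invariant Ensembles and Universality.}
Courant Lecture Notes, 18. Amer. Math. Soc., Providence, 2009.

\bibitem[DKMVZ]{DKMVZ} P.~Deift, T.~Kriecherbauer, K.~T.-R.~McLaughlin,
S.~Venakides and X.~Zhou,
\textit{Strong asymptotics of orthogonal polynomials with respect to
exponential weights.}
Comm. Pure Appl. Math. \textbf{52} (1999), 1491--1552.

\bibitem[JM]{JM} I.~M.~Johnstone and Z.~Ma,
\textit{Fast approach to the Tracy--Widom law at the edge of GOE and GUE.}
Ann. Appl. Probab. \textbf{22} (2012), 1962--1988.

\bibitem[KS]{KS} T.~Kriecherbauer and M.~Shcherbina,
\textit{Fluctuations of eigenvalues of matrix models and their
applications.} Preprint, 2010. arXiv:1003.6121.

\bibitem[KRV]{KRV} M.~Krishnapur, B.~Rider and B.~Vir\'ag,
\textit{Universality of the stochastic Airy operator.}
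Comm. Pure Appl. Math. \textbf{69} (2016), 145--199.

\bibitem[Sh1]{Sh1} M.~Shcherbina,
\textit{On universality for orthogonal ensembles of random matrices.}
Comm. Math. Phys. \textbf{285} (2009), 957--974. arXiv:math-ph/0701046.

\bibitem[Sh2]{Sh2} M.~Shcherbina,
\textit{Edge universality for orthogonal ensembles of random matrices.}
J. Stat. Phys. \textbf{136} (2009), 35--50. arXiv:0812.3228.

\bibitem[Sh3]{Sh3} M.~Shcherbina,
\textit{Orthogonal and symplectic matrix models: universality and other
properties.} Comm. Math. Phys. \textbf{307} (2011), 761--790.
arXiv:1004.2765.

\bibitem[St]{St} A.~Stojanovic,
\textit{Universality in orthogonal and symplectic invariant matrix models
with quartic potential.}
Math. Phys. Anal. Geom. \textbf{3} (2000), 339--373.

\bibitem[TW1]{TW1} C.~A.~Tracy and H.~Widom,
\textit{On orthogonal and symplectic matrix ensembles.}
Comm. Math. Phys. \textbf{177} (1996), 727--754.

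\bibitem[TW2]{TW2} C.~A.~Tracy and H.~Widom,
\textit{Correlation functions, cluster functions, and spacing
distributions for random matrices.}
J. Stat. Phys. \textbf{92} (1998), 809--835.

\bibitem[TW3]{TW3} C.~A.~Tracy and H.~Widom,
\textit{Matrix kernels for the Gaussian orthogonal and symplectic
ensembles.} Ann. Inst. Fourier \textbf{55} (2005), 2197--2207.

\bibitem[W]{W} H.~Widom,
\textit{On the relation between orthogonal, symplectic and unitary matrix
ensembles.} J. Stat. Phys. \textbf{94} (1999), 347--363.

\end{thebibliography}
\end{document}
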